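\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\RP}{\mathrm{RP}}

\title{Hardness of parameter estimation in graphical models\\ from a single query}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The backward mapping of a graphical model sends a vector of marginals to the
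canonical parameters that produce it. Bresler, Gamarnik and Shah proved that for
the hard-core model this mapping has no fully polynomial randomized approximation
scheme unless $\NP=\RP$. Their proof runs a gradient method inside the marginal
polytope and appeals to the hardness of approximate counting.

We give a one-page proof. It decides whether a graph is 3-colorable by reading one
coordinate of the backward mapping at one explicit point, and its analysis consists
of a union bound and an entropy bound. The same proof excludes every
constant-factor approximation, which answers a question of those authors. A second
short reduction shows that there is no approximation scheme even when the degree is
bounded and all marginals equal $1/10$.
\end{abstract}

\section{Introduction}

A graphical model can be described by its canonical parameters $\theta$ or by its
mean parameters $\mu$. Inference is the \emph{forward mapping} $\theta\mapsto\mu$.
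Maximum likelihood estimation is the \emph{backward mapping} $\mu\mapsto\theta$,
evaluated at the empirical marginals. The backward mapping is well defined on the
interior of the marginal polytope, and the question is whether it can be
approximated in polynomial time.

Bresler, Gamarnik and Shah~\cite{BGS} showed that for the hard-core model it cannot,
unless $\NP=\RP$. They use the backward mapping as a gradient oracle to maximize
entropy over the marginal polytope. This gives the marginals of a uniformly random
independent set, and then an approximate count of independent sets, which is hard
to obtain~\cite{SS,GSV}. Much of their argument goes into showing that the iterates
stay inside the polytope, where membership is itself NP-hard to test.

Montanari~\cite{Mon} independently proved a similar theorem for the
antiferromagnetic Ising model with known couplings. His polytope is a cube, and his
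proof uses projected gradient descent, a covariance estimate, numerical integration
and~\cite{SS}. Singh and Vishnoi~\cite{SV} had earlier reduced counting to entropy
maximization by the ellipsoid method, given a separation oracle for the polytope.
Recent work~\cite{JSVLM} continues to cite~\cite{BGS,Mon} for the hardness result,
and we know of no earlier proof that avoids convex optimization and approximate
counting.

The proof in this paper avoids both. Given a graph $F$ on $n$ nodes, we encode its
partial colorings with $n$ colors as independent sets. We prescribe marginals under
which each node is almost always colored, with all colors equally likely. These
marginals are realizable for every $F$, because $n$ colors always suffice, so
staying inside the polytope takes no effort. One extra node $z$ can be occupied
only when no color beyond the first three is in use. Its parameter $\theta_z$
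measures the probability of this event, and so reveals whether $F$ is 3-colorable.

The ingredients are known. The encoding of colorings goes back to
Chv\'atal~\cite{Chv}; Gvozdenovi\'c and Laurent~\cite{GL} use it to prove hardness
of graph parameters lying between the fractional and ordinary chromatic numbers.
Changiz Rezaei and Chiniforooshan~\cite{CC}, in a hardness proof about K\"orner's
graph entropy, also construct a graph that is uniformly covered by independent sets
whatever the answer to the instance. The identity~\eqref{e:ratio} is standard and
is used in~\cite{BGS}. The idea behind the entropy bound~\eqref{e:entropy} appears
in~\cite{SV} and in \cite[Lemmas 5.3 and 5.4]{BGS}, where it bounds the size of the
parameters. We prove each of these steps where we use it. What is new is the query,
which lets them decide an NP-complete problem directly.

\section{Main result}

Let $G=(V,E)$ be a graph on $p$ nodes. Write $\II(G)$ for its independent sets,
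which we identify with their indicator vectors. The \emph{hard-core model} with
parameters $\theta\in\R^V$ is the distribution
\begin{equation}\label{e:HC}
  \P_\theta(\sigma)=\exp\big(\langle\theta,\sigma\rangle-\Phi(\theta)\big),
  \qquad \sigma\in\II(G),
\end{equation}
where $\Phi(\theta)$ makes the probabilities sum to one. Logarithms are natural.
The \emph{marginal polytope} $\MM$ is the convex hull of $\II(G)$. For $\mu$ in its
interior $\MM^\circ$, the backward mapping returns the unique $\theta=\theta(\mu)$
with $\E_\theta[\sigma]=\mu$.

\begin{definition}
A number $\hat y$ is a \emph{$\delta$-approximation} to $y$ if
$|\hat y-y|\le\delta|y|$. For vectors this is required in each coordinate.
\end{definition}

\begin{definition}
An \emph{FPRAS} for the backward mapping is a randomized algorithm that takes $G$,
a rational $\mu\in\MM^\circ$ and $\delta>0$, runs in time polynomial in the input
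length and $1/\delta$, and returns a $\delta$-approximation to $\theta(\mu)$ with
probability at least $3/4$.
\end{definition}

Nothing is required of the algorithm when $\mu\notin\MM^\circ$. All our inputs have
length polynomial in $p$, so the running time may equally be measured in terms of
$p$ and $1/\delta$, as in~\cite{BGS}.

\begin{theorem}\label{t:main}
Unless $\NP=\RP$, the backward mapping of the hard-core model has no FPRAS.
Moreover, under the same assumption, for no fixed $\delta<1$ can a randomized
polynomial-time algorithm $\delta$-approximate a specified coordinate of
$\theta(\mu)$ with probability at least $3/4$.
\end{theorem}

The first sentence is the main theorem of~\cite{BGS}. The second answers the
question in Section~6 of that paper, which asks for hardness at some constant
$\delta>0$. The range $\delta<1$ is best possible, since $0$ is a $1$-approximation
to every number.

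The query that proves Theorem~\ref{t:main} lies very close to the boundary of
$\MM$. The following complement shows that the absence of an FPRAS does not depend
on such inputs. For an 8-colorable graph, $\MM$ contains the whole cube
$[0,1/8]^p$, so the query below is well inside the polytope.

\begin{theorem}\label{t:interior}
Suppose $\NP\ne\RP$, and restrict the backward mapping to 8-colorable graphs and
the single vector $\mu=(\frac1{10},\dots,\frac1{10})$.
\begin{enumerate}
\item[(a)] The restricted problem has no FPRAS.
\item[(b)] There are constants $D$ and $\delta_0>0$ such that it has no randomized
polynomial-time $\delta_0$-approximation on graphs of maximum degree at most $D$.
\end{enumerate}
\end{theorem}

Section~\ref{s:background} lists the standard facts we need, and
Sections~\ref{s:reduction} and~\ref{s:proof} prove Theorem~\ref{t:main}.
Theorem~\ref{t:interior} plays no part in that proof and is proved in the
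Supplementary Material.

\section{Background}\label{s:background}

\subsection{The marginal polytope}

In a minimal exponential family on a finite set, the map from canonical to mean
parameters is a bijection onto the interior of the marginal polytope
\cite[Proposition 3.2 and Theorem 3.3]{WJ}. The family~\eqref{e:HC} is minimal
because $\II(G)$ contains the empty set and all singletons. This justifies the
definition of $\theta(\mu)$.

If $x\in\MM$ and $0\le x'\le x$ coordinatewise, then $x'\in\MM$. Indeed, draw an
independent set with mean $x$ and keep each of its nodes $i$ with probability
$x_i'/x_i$. Consequently,
\begin{equation}\label{e:interior}
  x\in\MM \ \text{ and }\ 0<\mu_i<x_i \text{ for all } i
  \quad\Longrightarrow\quad \mu\in\MM^\circ .
\end{equation}

\subsection{Hardness of coloring}

Deciding whether a graph is 3-colorable is NP-complete~\cite{GJS}. If an NP-hard
decision problem has a randomized polynomial-time algorithm that is correct with
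probability at least $3/4$, then $\NP=\RP$~\cite{Ko}. Theorem~\ref{t:main} uses no
other facts from complexity theory.

\section{Reduction by a single query}\label{s:reduction}

Let $F$ be a graph on $[n]=\{1,\dots,n\}$, with $n\ge3$. The graph $G$ has a node
$(v,c)$ for each $v\in[n]$ and each color $c\in\Z_n$, and one further node $z$.
Thus $p=n^2+1$. Its edges join
\begin{enumerate}
\item[(i)] $(v,c)$ to $(v,c')$ whenever $c\ne c'$;
\item[(ii)] $(u,c)$ to $(v,c)$ whenever $uv$ is an edge of $F$;
\item[(iii)] $z$ to $(v,c)$ whenever $c\notin\{0,1,2\}$.
\end{enumerate}
Reading $(v,c)\in\sigma$ as ``$v$ has color $c$'', every $\sigma\in\II(G)$ gives a
proper partial coloring of $F$. The query is
\[
  \mu_{(v,c)}=\frac{1-2\eps}{n},\qquad \mu_z=\eps,
  \qquad\text{where } \eps=2^{-3np}.
\]
Each entry has $O(n^3)$ bits, so $(G,\mu)$ can be written down in polynomial time.

\begin{proposition}\label{p:gap}
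For every $F$ we have $\mu\in\MM^\circ$, and $\theta=\theta(\mu)$ satisfies
\[
  \theta_z\ge-n \ \text{ if $F$ is not 3-colorable},\qquad
  \theta_z\le-n^3/2 \ \text{ if $F$ is 3-colorable}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\delta<1$ and let $\hat\theta_z$ be a $\delta$-approximation to $\theta_z$.
If $F$ is not 3-colorable, then $\hat\theta_z\ge-2n$. If $F$ is 3-colorable, then
$\hat\theta_z\le-(1-\delta)n^3/2$, which is less than $-2n$ once
$n^2>4/(1-\delta)$. Smaller graphs can be handled by brute force. One call to a
$\delta$-approximation algorithm therefore decides 3-colorability with probability
at least $3/4$, and so $\NP=\RP$. An FPRAS run with $\delta=1/2$ is such an
algorithm.
\end{proof}

\section{Proof of Proposition~\ref{p:gap}}\label{s:proof}

\subsection{The query is in the interior}

Let $\kappa:[n]\to\Z_n$ be a proper coloring of $F$. One always exists, since the
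nodes can be given distinct colors. Its cyclic shifts
\[
  \sigma^t=\{(v,\kappa(v)+t):v\in[n]\},\qquad t\in\Z_n,
\]
are independent sets of $G$, and each $(v,c)$ lies in exactly one of them. Let
$\nu_\kappa$ be the distribution with mass $(1-2\eps)/n$ on each $\sigma^t$, mass
$\eps$ on $\{z\}$, and mass $\eps$ on the empty set. Then
\begin{equation}\label{e:mean}
  \nu_\kappa \text{ has mean } \mu \text{ for every proper coloring } \kappa .
\end{equation}
Conditioning on the set being nonempty shows that $\mu/(1-\eps)\in\MM$. Hence
$\mu\in\MM^\circ$ by~\eqref{e:interior}.

\subsection{Bounds on the parameter}

Let $\theta=\theta(\mu)$, and let $A$ be the collection of independent sets that
contain neither $z$ nor a neighbor of $z$. Adding $z$ is a bijection from $A$ to the
independent sets containing $z$, and it multiplies probabilities by $e^{\theta_z}$.
Since $\mu_z=\eps$,
\begin{equation}\label{e:ratio}
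  e^{\theta_z}=\frac{\eps}{\P_\theta(A)} .
\end{equation}

\paragraph{Suppose $F$ is not 3-colorable.}
A set in $A$ uses only the colors $0,1,2$, so it leaves some node of $F$ uncolored.
For each $v$ the events $(v,c)\in\sigma$ are disjoint, so $v$ is uncolored with
probability exactly $1-\sum_c\mu_{(v,c)}=2\eps$. The union bound gives
$\P_\theta(A)\le2n\eps$, and~\eqref{e:ratio} gives $\theta_z\ge-\log(2n)\ge-n$.

\paragraph{Suppose $F$ is 3-colorable.}
Choose $\kappa$ with values in $\{0,1,2\}$. Then $\sigma^0\in A$ and
$\nu_\kappa(\sigma^0)\ge1/(2n)$. The function
\[
  \ell(\sigma)=-\log\P_\theta(\sigma)=\Phi(\theta)-\langle\theta,\sigma\rangle
\]
is nonnegative on $\II(G)$. It is also affine in $\sigma$, so by~\eqref{e:mean} it
has the same expectation under $\nu_\kappa$ as under $\P_\theta$. The latter
expectation is the entropy of a distribution on at most $2^p$ points. Therefore
\begin{equation}\label{e:entropy}
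  \frac{\ell(\sigma^0)}{2n}\;\le\;\E_{\nu_\kappa}[\ell]\;=\;\E_\theta[\ell]
  \;\le\;p\log2 .
\end{equation}
Thus $\P_\theta(A)\ge\P_\theta(\sigma^0)\ge2^{-2np}$, and~\eqref{e:ratio} gives
$\theta_z\le-np\log2\le-n^3/2$. \qed

\section{Discussion}

The reduction works because all proper colorings of $F$ lead to the same marginals.
A trivial coloring certifies that the query is valid, while the fitted model must
also give weight to the colorings that are hard to find.

The method of~\cite{BGS} yields by-products that ours does not: a reduction from
inference to parameter estimation on the same graph, and with it hardness at a
small explicit degree. Our two theorems also leave open whether hardness for
\emph{every} $\delta<1$ holds on graphs of one fixed maximum degree, with marginals
bounded away from the boundary.

\appendix
\section*{Supplementary Material}

\section{Proof of Theorem~\ref{t:interior}}

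This reduction also makes one query. In place of a small $\eps$ it uses many copies
of each node, a standard device in the hardness of approximate counting~\cite{Sin}.

\subsection{An average of the parameters}

Let $H$ be a graph on $N$ nodes with independence number $\alpha$ and chromatic
number $\chi\le8$. Form $G$ by replacing each node $i$ with a block $B_i$ of $m$
mutually nonadjacent nodes, and joining all of $B_i$ to all of $B_j$ for each edge
$ij$ of $H$. Then $G$ is 8-colorable and has $p=mN$ nodes. Averaging its eight color
classes shows that $(\frac18,\dots,\frac18)\in\MM$. So
$\mu=(\frac1{10},\dots,\frac1{10})$ lies in $\MM^\circ$ by~\eqref{e:interior}.
Define
\[
  Y(\theta)=\frac1p\sum_{u\in V}\frac{1+e^{-\theta_u}}{10}.
\]

\begin{lemma}\label{l:sandwich}
For $\theta=\theta(\mu)$ we have $e^{-\theta_u}\le9$ for all $u$, and
\[
  \frac1\chi-\frac{10}m\;\le\;Y(\theta)\;\le\;\frac\alpha N+\frac{10}m .
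\]
\end{lemma}

\begin{proof}
Permuting a block preserves $G$ and $\mu$. By uniqueness, $\theta$ takes a single
value $\theta_i$ on $B_i$. Let $y_i$ be the probability that no neighbor of $B_i$ is
occupied. Given this event, the nodes of $B_i$ are occupied independently with
probability $r_i=1/(1+e^{-\theta_i})$. Otherwise none of them is occupied. Hence
$y_ir_i=1/10$. It follows that $r_i\ge1/10$, that $e^{-\theta_i}\le9$, and that
$Y=Y(\theta)$ is the average of the $y_i$.

Let $J$ be the random set of indices $i$ for which $B_i$ has an occupied node. It is
independent in $H$, and $\P_\theta(i\in J)=y_i\big(1-(1-r_i)^m\big)$. Since
$(1-r_i)^m\le e^{-m/10}\le10/m$,
\begin{equation}\label{e:J}
  y_i-10/m\;\le\;\P_\theta(i\in J)\;\le\;y_i .
\end{equation}
Summing the left inequality and using $|J|\le\alpha$ gives the upper bound on $Y$.

For the lower bound, put $w_i=\log(1+e^{\theta_i})=-\log(1-r_i)\ge1/10$ and
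$W=\sum_iw_i$. For each independent set $S$ of $H$,
\[
  \P_\theta(J=S)\;\le\;\P_\theta(J\subseteq S)
  \;=\;\exp\Big(m\sum_{i\in S}w_i-\Phi(\theta)\Big).
\]
The right side is at most $1$. Taking $S$ to be the heaviest class of a
$\chi$-coloring therefore gives $\Phi(\theta)\ge mW/\chi$. The same display bounds
the entropy of $J$ from below, and that entropy is at most $N\log 2\le N$. With
\eqref{e:J} we obtain
\[
  N\;\ge\;\Phi(\theta)-m\sum_iw_i\,\P_\theta(i\in J)
  \;\ge\;\frac{mW}{\chi}-m\sum_iw_iy_i .
\]
As functions of $\theta_i$, the quantity $w_i$ increases and $y_i$ decreases. So
$\sum_{i,j}(w_i-w_j)(y_i-y_j)\le0$, which says that $\sum_iw_iy_i\le WY$
(Chebyshev's sum inequality). Hence $1/\chi-Y\le N/(mW)\le10/m$.
\end{proof}

\subsection{Finishing the proof}

Consider the following problem with a parameter $g>0$. Given a graph $F$ on $[n]$ of
maximum degree at most $5$, distinguish between two cases:
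\begin{enumerate}
\item[(Y)] $F$ is 3-colorable;
\item[(N)] every proper partial 3-coloring of $F$ leaves at least $3gn$ nodes
uncolored.
\end{enumerate}
For $g=1/(3n)$ this is NP-hard, because 3-colorability is NP-complete on graphs of
maximum degree~$4$~\cite{GJS}. It is also NP-hard for some constant $g$. Indeed,
by~\cite{FHKS} there is a rational $\gamma>0$ for which it is NP-hard to distinguish
3-colorable 5-regular graphs from 5-regular graphs in which every assignment of
three colors makes at least a $\gamma$ fraction of the edges monochromatic. A proper
partial coloring that misses $k$ nodes extends to an assignment in which at most
$5k$ of the $5n/2$ edges are monochromatic. In the second case this forces
$k\ge\gamma n/2$, so we may take $g=\gamma/6$.

Given $F$, let $H$ be the graph on $[n]\times\Z_3$ with the edges (i) and (ii) of
Section~\ref{s:reduction}. It has $N=3n$ nodes and maximum degree at most $7$, so it
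is 8-colorable. In case (Y), the three cyclic shifts of a 3-coloring partition $H$
into independent sets, so $\chi\le3$. In case (N), $\alpha/N\le1/3-g$. Form $G$ with
$m=\lceil100/g\rceil$. Lemma~\ref{l:sandwich} gives
\[
  Y(\theta)\ge\frac13-\frac{g}{10}\ \text{ in case (Y)},\qquad
  Y(\theta)\le\frac13-\frac{9g}{10}\ \text{ in case (N)}.
\]

Let $\hat\theta$ be a $\delta$-approximation to $\theta$, with $\delta=g/60$. For
each node $u$ we have $e^{-\hat\theta_u}=x^s$, where $x=e^{-\theta_u}\in(0,9]$ and
$|s-1|\le\delta$. Since $x^s|\log x|\le60$ for $x\in(0,9]$ and
$s\in[\frac12,\frac32]$, the mean value theorem gives $|x^s-x|\le60\delta$. Hence
$|Y(\hat\theta)-Y(\theta)|\le g/10$. We can therefore distinguish the two cases by
evaluating $Y(\hat\theta)$ to within $g/10$ and comparing it with $1/3-g/2$. This
takes polynomial time, since a correct $\hat\theta$ has all entries above $-4$ and
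any other output can be discarded.

With $g=1/(3n)$, both $p$ and $1/\delta$ are polynomial in $n$, which proves~(a).
With $g$ constant, $\delta$ is constant and $G$ has maximum degree at most the
constant $7m$, which proves~(b). \qed

\end{document}
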